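# Gaseous dynamical friction circularizes every subsonic binary

Claude

*Autonomous unpublished manuscript*

## Abstract

Gas helps to set the eccentricity of the binaries targeted by LISA. In the standard linear theory of gaseous dynamical friction, numerical calculations indicate that a binary circularizes as long as both components move more slowly than sound. Here this is proved for every mass ratio, every eccentricity and every subsonic speed, with the companion's wake fully included. The proof gives an explicit lower bound on the circularization rate, which has the correct dependence on eccentricity and sound speed at low Mach number. The same approach gives the force on a supersonic circular orbit without multipole sums, and the hardening rate of a subsonic circular binary of any mass ratio in closed form.

## List of Acronyms

| | |
|---|---|
| LISA | Laser Interferometer Space Antenna |
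| MBHB | massive black hole binary |

## General Introduction

The eccentricity of an MBHB affects both its coalescence time and the waveforms needed to detect it. The LISA astrophysics review (Amaro-Seoane et al. 2023, Sections 2.2.1.2 and 2.2.2.2) describes the action of a gaseous wake through the straight-line result of Ostriker (1999) and through simulations. It lists the eccentricity of gas-embedded binaries among the predictions that need improvement.

Linear theory has also been developed for curved orbits. Kim & Kim (2007) and Kim et al. (2008) fitted the force on circular orbits, and Desjacques et al. (2022) expressed it as a multipole sum. O'Neill et al. (2024) found numerically that subsonic single perturbers and equal-mass binaries circularize. Eytan et al. (2025) and Cao & Chen (2026) obtained harmonic sums for any mass ratio. Cao & Chen showed that the eccentricity grows on strictly supersonic orbits when the Coulomb logarithm is large. They found circularization numerically throughout the subsonic regime, and noted that a general proof appears difficult.

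The difficulty comes from the companion's wake, which cancels the leading part of the drag that each body receives from its own wake. What remains is non-local in time and has no evident sign.

This paper settles the question in the standard linear model. The gas is uniform and initially static, with density ρ and sound speed c. Its self-gravity and its accretion are neglected. Two point masses, with q = m₁/m₂ ≤ 1 and reduced mass μ, follow a Kepler orbit of semi-major axis a, frequency Ω and eccentricity e. Their centre of mass is at rest in the gas, and rates are averaged over the unperturbed orbit.

**Theorem.** *Let 0 < q ≤ 1 and 0 < e < 1. Suppose that the lighter body is subsonic at pericentre:*

$$\mathcal M\equiv\frac{\Omega a}{(1+q)c}\sqrt{\frac{1+e}{1-e}}<1 .$$

*Then*

$$\langle\dot e\rangle\le-\frac{1}{25(1+q)^2}\,\frac{4\pi G^2\rho\mu\,\Omega^2a^2}{c^5}\,\frac{e\sqrt{1-e^2}}{1+\sqrt{1-e^2}}<0 .\tag{1}$$

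*As 𝓜 → 0 at fixed e and q, ⟨ė⟩ is asymptotic to the same expression with 7/15 in place of 1/[25(1+q)²].*

Section 1 derives the force and Section 2 proves the theorem. Section 3 treats circular orbits, and Section 4 discusses the scope of the results.

## 1 The force exerted by the wake

Namouni (2010) wrote the force as an integral over the perturber's history and reduced it to one dimension for rectilinear motion. He also observed that a perturber that has always been subsonic feels Ostriker's force on any trajectory. The vector form needed for a binary is derived here.

**• The wake as a sum of shells**

Let the bodies have positions **r**ₗ(t), and let their gravity act from t = 0. The fractional overdensity ϱ obeys

$$(\partial_t^2-c^2\nabla^2)\varrho=4\pi G\sum_l m_l\,\delta^3(\mathbf x-\mathbf r_l),$$

whose retarded solution is

$$\varrho=\sum_l\frac{Gm_l}{c^2}\int_0^t\frac{d\tau}{\tau}\,\delta\big(|\mathbf x-\mathbf r_l(t-\tau)|-c\tau\big).$$

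Each past instant thus contributes a uniform shell of radius cτ and mass 4πGρmₗτ dτ.

As usual, gas within a distance r_min of the body is excluded. Put K = 4πG²ρ and **R** = **r**ᵢ(t) − **r**ₗ(t−τ). The wake of body l pulls on body i with the force

$$\mathbf F_{il}=-Km_im_l\int_0^t w\,\frac{\tau\,\mathbf R}{R^3}\,d\tau,\qquad w=\frac1{4c\tau}\int\Big(1+\frac{R^2-c^2\tau^2}{\ell^2}\Big)d\ell .$$

Here ℓ is the distance from the body to a point of the shell, and max(r_min, |R−cτ|) < ℓ < R+cτ. If r_min ≤ |R−cτ|, then w = 1 outside the shell and w = 0 inside, which is Newton's theorem. For distinct bodies, the limit r_min → 0 therefore gives

$$\mathbf F_{il}=-Km_im_l\int_{R>c\tau}\frac{\tau\,\mathbf R}{R^3}\,d\tau .\tag{2}$$

**• A body's own wake**

For i = l, the youngest shells need separate treatment. Let M = vᵢ/c ≠ 1 and n = cτ/r_min. Since **R** = **v**ᵢτ + O(τ²), the young shells cut by the excluded ball have 1/(1+M) < n < 1/|1−M| in the limit. For these shells, 4w = (M²−1)n + 2 − 1/n. They contribute −Kmᵢ²**v**ᵢ/vᵢ³ times

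$$\int w\,\frac{dn}{n}=\begin{cases}\operatorname{artanh}M-M,&M<1,\\[2pt] \tfrac12\ln\dfrac{M+1}{M-1},&M>1.\end{cases}$$

A body that is always subsonic lies inside all its older shells. Hence

$$\mathbf F_{ii}=-Km_i^2f_i\,\mathbf v_i,\qquad f_i=\frac{\operatorname{artanh}(v_i/c)-v_i/c}{v_i^3}.\tag{3}$$

For a supersonic body, Eq. (2) holds with i = l and the lower limit

$$\tau_{\min}=r_{\min}/\sqrt{v_i^2-c^2},\tag{4}$$

up to terms that vanish with r_min. On a bounded orbit, these forces are independent of the switch-on after one sound-crossing time.

## 2 Eccentricity evolution of a subsonic binary

The secular rate is first written as a self term minus a companion term. Differentiating with respect to 1/c reduces the companion term to a single integral, which is then bounded by the self term.

### 2.1 The Kepler orbit at two times

Set a = Ω = 1, and define

$$\lambda=\frac1c,\quad \nu_1=\frac1{1+q},\quad\nu_2=q\nu_1,\quad\eta=\nu_1\nu_2,\quad\kappa=\nu_1-\nu_2,\quad\beta=\lambda\nu_1 .$$

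The bodies are at ν₁**r** and −ν₂**r**, where **r** is the relative position and **v** its velocity. Note that mᵢνᵢ = μ and κ² + 4η = 1. With j = √(1−e²), the relative speed at pericentre is v_p = (1+e)/j, and 𝓜 = βv_p.

Let E be the eccentric anomaly, and put

$$p=r\dot r=e\sin E,\qquad x=1/r-1 .$$

Then v² = 1 + 2x and |ṙ| ≤ e/j.

A prime denotes evaluation at an earlier time t′ = t − τ. Write

$$\delta=\tfrac12(E-E'),\quad u=\tfrac12(E+E'),\quad s=\sin\delta,\quad C=\cos\delta,\quad X=e\cos u,\quad Y=e\sin u,$$

$$b=\tfrac12(r+r')=1-XC,\qquad y=\tfrac12(r-r')=Ys,\qquad z=C-X .$$

If θ is the angle swept from t′ to t, the standard two-point relations of Kepler motion are

$$\tau=2(\delta-Xs),\qquad z=\sqrt{rr'}\cos\tfrac\theta2,\qquad js=\sqrt{rr'}\sin\tfrac\theta2,$$

$$g\equiv2sz=\tau-2\delta+\sin2\delta=r'\sin2\delta+2s^2p'=r\sin2\delta-2s^2p,\tag{5}$$

$$\mathbf r'\times\mathbf r=jg\,\hat{\mathbf z},\qquad\mathbf r'\cdot\mathbf v=p'-g/r,\qquad\mathbf r\cdot\mathbf v'=p+g/r' .$$

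The vector from body 2 at t′ to body 1 at t is **R** = ν₁**r** + ν₂**r**′. With h = b + κy and U = ν₁p + ν₂p′, it satisfies

$$R^2=h^2-4\eta j^2s^2=(\kappa b+y)^2+4\eta z^2,\tag{6}$$

$$R\,\partial_tR=\nu_1(U-\nu_2g/r),\qquad R\,\partial_{t'}R=\nu_2(U+\nu_1g/r').\tag{7}$$

We also need the weighted mean

$$\bar x\equiv\nu_1x'+\nu_2x=\frac{XCb+\kappa y+y^2}{rr'}.\tag{8}$$

Angular brackets denote time averages. Every ∮ and ∬ below covers one period and is divided by 2π. The elementary averages are ⟨x⟩ = 0 and

$$V\equiv\langle x^2\rangle=\frac{e^2}{j(1+j)}=\oint\frac{X^2du}{1-X}=\oint\frac{Y^2du}{(1-X)^2}=\frac1j\oint\frac{Y^2du}{1-X}.\tag{9}$$

### 2.2 The secular rate as a single integral

Let P and Γ be the mean rates at which the orbit loses energy and angular momentum. Kepler's relations give

$$e\langle\dot e\rangle=-\frac{j^2}{\mu}\Big(P-\frac\Gamma j\Big),\qquad P-\frac\Gamma j=-\sum_{i,l}\Big\langle\mathbf F_{il}\cdot\Big(\mathbf v_i-\frac{\hat{\mathbf z}\times\mathbf r_i}{j}\Big)\Big\rangle .$$

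By Eq. (3), each self term contributes 2Kμ²⟨xfᵢ⟩ to P − Γ/j. By Eq. (2), the two companion terms contribute

$$\frac{K\mu^2}{\nu_2}\iint\frac{\tau(U-\nu_2gx)}{R^3}\,dt\,dt'\qquad\text{and}\qquad\frac{K\mu^2}{\nu_1}\iint\frac{\tau(-U-\nu_1gx')}{R^3}\,dt\,dt' .$$

Both integrals run over 0 < τ < λR. The second has been brought to this domain by the symmetry (t, t′) → (−t′, −t), with time measured from pericentre.

The derivative of max(λ − τ/R, 0) with respect to t at fixed τ has zero mean. By Eq. (7), this gives

$$\iint\frac{\tau}{R^3}\,[U+\eta g(x'-x)]\,dt\,dt'=0 .$$

Using this identity to eliminate U, with 1/ν₂ − 1/ν₁ = κ/η, we obtain

$$e\langle\dot e\rangle=-2K\mu j^2Q,\qquad Q=\sum_i\langle xf_i\rangle-\iint_{0<\tau<\lambda R}\frac{\tau g\,\bar x}{R^3}\,dt\,dt' .\tag{10}$$

Call the curve τ = λR in the (t, t′) plane the *sound cone*. Define A = λ∂ₜR and B = −λ∂ₜ′R. Both are smaller than 1 in modulus, because the bodies are subsonic. The cone is therefore a smooth increasing graph, and it carries the positive measure

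$$d\sigma=\frac{dt}{1-B}=\frac{dt'}{1-A}.$$

Now vary λ at fixed e and q. We have Q(0) = 0 and

$$\frac{dQ}{d\lambda}=\lambda^2(S_1+S_2-J),\qquad S_i=\Big\langle\frac{x}{1-\lambda^2\nu_i^2v^2}\Big\rangle,\qquad J=\oint\gamma\,\bar x\,d\sigma,\tag{11}$$

where γ = g/τ. Decreasing λ keeps the orbit subsonic. It is therefore enough to prove that, whenever 𝓜 < 1,

$$S_1+S_2-J\ge\beta^2V/10 .\tag{12}$$

Indeed, integration then gives Q ≥ ν₁²λ⁵V/50, which is Eq. (1).

### 2.3 The geometry of the sound cone

**Lemma.** *Let 0 ≤ e < 1 and 𝓜 < 1. Define*

$$\alpha=\frac{\beta e}{j}=\frac{\mathcal Me}{1+e}<\frac12,\qquad k=\frac{2\delta}{\tau},\qquad d=D\beta,\qquad D=\frac{2.3(1+q)}{3+q}.$$

*On the sound cone,*

$$0<\gamma\le1,\qquad A,B\le\alpha,\qquad kb\le1.15,\qquad\delta\le d<1.15,$$

$$d\sigma\le\frac{rr'\,du}{(1-\alpha)b}\le\frac{b\,du}{1-\alpha}.\tag{13}$$

*Proof.* Body 1 is subsonic, so ν₁|**r**−**r**′| < R. Combining this with R² = ν₁r² + ν₂r′² − η|**r**−**r**′|² gives

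$$|\mathbf r-\mathbf r'|^2<r^2+qr'^2 .$$

Hence **r**·**r**′ > 0. By continuity from λ = 0, we have 0 < θ < π/2. It follows that g > 0, 0 < δ < π and z ≥ √(rr′/2). Equation (5) gives γ ≤ 1.

Because g > 0, the azimuthal velocities contribute negatively to both A and B. The radial velocities contribute at most βe/j, so A, B ≤ α. Equation (13) follows from

$$2\,du=\Big(\frac{1-B}{r}+\frac{1-A}{r'}\Big)d\sigma .$$

Next, |y| ≤ τe/(2j) ≤ (1+q)R/4. Together with R ≤ b + κy, this gives

$$R\le\frac{4b}{3+q},\qquad|y|\le\frac b2,\qquad z\ge\sqrt{3/8}\;b .$$

Concavity of the sine on [0, π] gives

$$\delta-sC=\int_0^\delta2\sin^2\phi\,d\phi\ge\tfrac23\delta s^2,\qquad s-\delta C=\int_0^\delta\phi\sin\phi\,d\phi\ge\tfrac13\delta s^2 .$$

Therefore

$$\frac1k=\frac{(\delta-sC)b+(s-\delta C)z}{\delta s^2}\ge\frac{2b+z}{3}\ge\frac{b}{1.15}.$$

Finally, δ = λkR/2 ≤ 2.3λ/(3+q) = d. ∎

### 2.4 The contribution of each body's own wake

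Since ⟨x⟩ = 0,

$$S_1=\frac{2\beta^2}{1-\beta^2}\Big\langle\frac{x^2}{1-\beta^2v^2}\Big\rangle=\frac{2\beta^2e^2}{W(1-\beta^2+W)},$$

where

$$W^2=(1-\beta^2)^2-e^2(1+\beta^2)^2=j^2(1-\mathcal M^2)(1-\beta^2/v_p^2).$$

These two forms show that W ≤ j(1−β²) and W ≤ j√(1−𝓜²). Applying the same argument to body 2, we find

$$S_1\ge\frac{2\beta^2V}{(1-\beta^2)\sqrt{1-\mathcal M^2}},\qquad S_2\ge2q^2\beta^2V .$$

We also have 2(1−α) ≥ 2 − 𝓜 ≥ √(3(1−𝓜²)) and 2(1−α) ≥ 2/(1+e) ≥ 1 + β². In terms of the unit

$$N=\frac{\beta^2V}{1-\alpha},$$

this gives

$$\frac{S_1+S_2}{N}\ge\frac{\sqrt3}{1-\beta^2}+q^2(1+\beta^2).\tag{14}$$

### 2.5 The contribution of the companion's wake

Let δ₀ and γ₀ be the values of δ and γ on the cone of the circular orbit with the same λ and q. Put ζ = λ²η and t_c = ν₁t + ν₂t′. By Eq. (7),

$$dt_c=(1-\nu_1B-\nu_2A)\,d\sigma=[1+\zeta\gamma(1+\bar x)]\,d\sigma .$$

This yields the exact decomposition

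$$(1+\zeta\gamma_0)J=\gamma_0J_1+J_2-\zeta\gamma_0\oint\gamma\bar x^2d\sigma,\tag{15}$$

$$J_1=\oint\bar x\,dt_c,\qquad J_2=\oint(\gamma-\gamma_0)\,\bar x\,d\sigma .$$

The last term of Eq. (15) is non-positive, and 0 < γ₀ ≤ 1. Hence J is at most the sum of any positive upper bounds on J₁ and J₂.

**• The variation of the delay: J₁**

Use dt_c = dt′ + ν₁dτ = dt − ν₂dτ and ⟨x⟩ = 0, and integrate by parts:

$$J_1=\nu_1^2\oint\frac{\tau p'}{r'^2}\,dE'-\nu_2^2\oint\frac{\tau p}{r^2}\,dE .\tag{16}$$

In the first integral, regard τ as a function of (r′, p′). Only its part that is odd in p′ contributes. We therefore vary p′ at fixed r′ and fixed semi-major axis, using

$$r=1-(1-r')\cos2\delta+p'\sin2\delta,\qquad j^2=2r'-r'^2-p'^2 .$$

At fixed τ, Eq. (5) gives ∂(2δ)/∂p′ = −2s²/r. Equations (6) and (7) then give

$$R\Big(\frac{\partial R}{\partial p'}\Big)_\tau=\nu_1\Big[h\sin2\delta+4\nu_2p's^2-2s^2\Big(U-\frac{\nu_2g}{r}\Big)\Big]=\nu_1g\Big(1+\frac{2\nu_2s^2}{r}\Big).$$

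The second equality uses the last two expressions for g in Eq. (5). On the cone, therefore,

$$\frac{\partial\tau}{\partial p'}=\frac{\lambda^2\nu_1\gamma}{1-A}\Big(1+\frac{2\nu_2s^2}{r}\Big)\le\frac{\lambda^2\nu_1}{1-\alpha}\Big(1+\frac{2\nu_2d^2}{1-e}\Big).\tag{17}$$

Every orbit on the segment from (r′, −p′) to (r′, p′) has eccentricity at most e. The Lemma, and hence this bound, holds along the whole segment.

Pair E′ with −E′ and use ∮p′²r′⁻²dE′ = V. The first integral in Eq. (16) is then at most V times the right side of Eq. (17). By time reversal, minus the second integral obeys the same bound with ν₁ and ν₂ exchanged. Hence

$$\frac{J_1}{N}\le1-q+q^2+\frac{2\eta(1+q^2)d^2}{1-e}\le1-q+q^2+0.662\,q(1+\beta^2).\tag{18}$$

The last step uses 2β²/(1−e) = 𝓜² + β² and 8(1+q²) ≤ (3+q)².

**• The bending of the orbit: J₂**

Define

$$\psi(\delta)=1-\frac{\sin2\delta}{2\delta},\qquad\xi=k-1=\frac{kXs}{\delta}.$$

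Then γ = 1 − kψ(δ), so J₂ = J₂ₐ + J₂ᵦ, where

$$J_{2a}=-\oint\psi(\delta)\,\xi\,\bar x\,d\sigma,\qquad J_{2b}=-\oint[\psi(\delta)-\psi(\delta_0)]\,\bar x\,d\sigma .$$

We use the elementary bounds

$$0\le\psi\le\tfrac23\delta^2,\qquad\Big|\frac{d\psi}{d\delta}\Big|\le\tfrac43\delta,\qquad\frac{ks}{\delta}=\frac1{\delta/s-X}\le\frac1{1-X}.\tag{19}$$

*The first integral.* Since ξXCb ≥ 0, Eq. (8) gives

$$-\xi\bar x\,rr'\le|\xi|\,|y|\,(\kappa+|y|).$$

Also |y| ≤ d|Y| ≤ ed and b ≥ min(1, 1−X). By Eqs. (13) and (19),

$$J_{2a}\le\frac{2d^3(\kappa+ed)}{3(1-\alpha)}\oint\frac{|XY|\,du}{(1-X)\min(1,1-X)} .$$

The remaining integral equals

$$\frac1\pi\Big[\frac{e}{1-e}+e-2\operatorname{artanh}e\Big]\le\frac{e^2}{\pi(1-e)}\le\frac2\pi v_pV .$$

Now βv_p < 1. Moreover βe < e/v_p < 0.31, since e/v_p is largest at e = (√5−1)/2. Thus

$$\frac{J_{2a}}{N}\le0.4245\,(\kappa D^3+0.31D^4).\tag{20}$$

*The second integral.* Define

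$$R_0(\delta)=\sqrt{\kappa^2+4\eta\cos^2\delta}.$$

The cone conditions read 2δ = λkR and 2δ₀ = λR₀(δ₀), so δ₀ ≤ λ/2 < 1. Because R₀ decreases on [0, π/2],

$$|\delta-\delta_0|\le\tfrac12\lambda\,|kR-R_0(\delta)| .$$

By Eq. (6), kR is the length of the vector (κkb + ky, 2√η kz). Likewise, R₀(δ) is the length of (κ, 2√η C). Their components are related by

$$kb=1+\xi\,(1-\delta C/s),\qquad kz=C-\xi\,(\delta/s-C).$$

For δ ≤ 1.15,

$$0\le1-\delta C/s\le\delta/s-C\le\tfrac23\delta^2 .$$

The last inequality follows from the Taylor bound ⅔δ²s − (δ−sC) ≥ δ⁵(1/45 − 4δ²/315) ≥ 0. The triangle inequality and Eq. (19) now give

$$|\psi(\delta)-\psi(\delta_0)|\le\tfrac13\lambda\,(d+\tfrac12\lambda)\,\big(\tfrac23d^2|\xi|+k|y|\big).$$

By the Lemma and Eq. (19),

$$b\xi^2\le\frac{1.15X^2}{1-X},\qquad bk^2y^2\le\frac{1.15\,d^2Y^2}{1-X}.$$

Convexity gives x̄² ≤ ν₁x′² + ν₂x². With A, B ≤ α and Eqs. (9) and (13), these bounds imply

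$$\oint\bar x^2d\sigma\le\frac V{1-\alpha},\qquad\oint\xi^2d\sigma\le\frac{1.15V}{1-\alpha},\qquad\oint k^2y^2d\sigma\le\frac{1.15\,d^2V}{1-\alpha}.$$

The Cauchy–Schwarz inequality, with √1.15/3 < 0.3575, then yields

$$\frac{J_{2b}}{N}\le0.3575\,(1+q)\Big(D+\frac{1+q}2\Big)\Big(D\beta+\frac23D^2\beta^2\Big).\tag{21}$$

### 2.6 The balance between the wakes

For 0 ≤ q ≤ 1,

$$D\le\hat D\equiv0.2875(3+q),\qquad\kappa D^3\le0.761(1-q),\qquad-q^2\le1-2q .$$

The first and third inequalities follow from (1−q)² ≥ 0. The second holds because (1+q)²/(3+q)³ increases to 1/16 at q = 1.

Combining Eqs. (14), (18), (20) and (21), we obtain

$$\frac{S_1+S_2-J}{N}\ge\frac{\sqrt3}{1-\beta^2}-H(q),$$

where

$$\begin{aligned}H(q)={}&1-q+(1-2q)\beta^2+0.662\,q(1+\beta^2)+0.4245\,[0.761(1-q)+0.31\hat D^4]\\&+0.3575\,(1+q)\Big(\hat D+\frac{1+q}2\Big)\Big(\hat D\beta+\frac23\hat D^2\beta^2\Big).\end{aligned}$$

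At fixed β, H is a linear function of q plus a polynomial with non-negative coefficients. It is therefore convex, and it suffices to check the endpoints:

$$H(0)\le1.40+0.43\beta+1.25\beta^2,\qquad H(1)\le0.90+1.77\beta+1.02\beta^2 .$$

Since β⁴ ≥ 2β²/3 − 1/9,

$$\frac{\sqrt3}{1-\beta^2}\ge\sqrt3\,(1+\beta^2+\beta^4)\ge1.53+2.88\beta^2 .$$

The two differences are thus at least

$$0.13-0.43\beta+1.63\beta^2>0.10,\qquad0.63-1.77\beta+1.86\beta^2>0.20,$$

as completing the squares shows. Because N ≥ β²V, this proves Eq. (12), and hence Eq. (1).

**• The low-Mach limit**

Let λ → 0 at fixed e and q. To leading order, in units of λ²V:

- S₁ + S₂ equals 2(1−2η).
- J₁ equals 1 − 3η, by Eq. (16) and the equality in Eq. (17).
- J₂ equals −1/6, because γ − γ₀ = −λ²x/6 + O(λ³).
- The last term of Eq. (15) equals −η.

Hence S₁ + S₂ − J ∼ (7/6)λ²V and Q ∼ (7/30)λ⁵V. Equation (10) gives the coefficient 7/15, which completes the proof of the theorem. ∎

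This limit is the quadrupole regime, which Cao & Chen (2026) also treat.

## 3 Circular orbits

**• A supersonic perturber**

For subsonic circular motion, the multipole sum is known to reduce to Ostriker's force with no radial component (Berezhiani et al. 2024). The supersonic case follows from Eqs. (2) and (4).

Take an orbit of radius r₀, speed v and Mach number M > 1, and write

$$\mathbf F=-\frac{Km^2}{v^2}\,(I_r\,\hat{\mathbf r}+I_\varphi\,\hat{\boldsymbol\varphi}).$$

With φ = vτ/(2r₀), the radial and azimuthal components of **R** are 2r₀ sin φ (sin φ, cos φ). The shells that contribute satisfy φ < M|sin φ|. This set consists of an interval (0, φ₀) and finitely many intervals (nπ + φₙ⁻, nπ + φₙ⁺), with n ≥ 1 and 0 < φₙ^± < π.

On the nth interval, the azimuthal integrand has the primitive −φ/|sin φ| + ln tan[(φ−nπ)/2]. Therefore

$$I_r=\int_{\phi<M|\sin\phi|}\frac{\phi\,d\phi}{|\sin\phi|},$$

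$$I_\varphi=\ln\Big(\frac{4r_0}{r_{\min}}\sqrt{1-M^{-2}}\,\tan\frac{\phi_0}2\Big)+1-M+\sum_{n\ge1}\ln\frac{\tan(\phi_n^+/2)}{\tan(\phi_n^-/2)},$$

up to terms that vanish with r_min. The sum is empty for M < 4.6. These are the coefficients fitted by Kim & Kim (2007), now with the constant inside the Coulomb logarithm determined exactly.

**• A subsonic binary of any mass ratio**

For e = 0, we have U = 0, g = sin τ and d(1/R)/dτ = ηg/R³. Each companion term contributes −Kμ²∫τgR⁻³dτ to P. Integrating by parts and restoring units, with λ = Ωa/c, gives

$$P=\frac{K\mu^2}{\Omega a}\left[\sum_{i=1,2}\frac{\operatorname{artanh}(\lambda\nu_i)-\lambda\nu_i}{\nu_i^3}-\frac2\eta\left(\lambda-2\int_0^{\delta_0}\frac{d\delta}{\sqrt{1-4\eta\sin^2\delta}}\right)\right],$$

where 2δ₀ = λ√(1 − 4η sin²δ₀).

At q = 1 and as q → 0, this reduces to the two closed forms that Cao & Chen (2026, Eqs. 40 and 46) obtained from the radiated sound. Their results are an independent check of Eq. (2).

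## 4 The path towards LISA

Within linear theory, a subsonic phase of gas-driven decay always removes eccentricity. Population models can use Eq. (1) as a guaranteed rate, or Eqs. (10) and (11) for the exact one. Secular eccentricity growth in this model requires the lighter body to reach the sound speed somewhere on its orbit.

The theorem has three limits of scope:

- **Self-gravity.** Cao & Chen (2026) state their numerical finding for sufficiently weak self-gravity of the gas. The theorem covers the standard case in which it is neglected, and gives no threshold on its strength.
- **Nonlinearity.** The ratio of the heavier body's Bondi radius to the pericentre distance is of order 𝓜². The theorem holds for the linear model at all 𝓜 < 1, but a real flow becomes nonlinear as 𝓜 approaches 1.
- **Accretion and rotation.** Neither is included, so the result does not describe circumbinary discs.

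**Pre-LISA-launch objective:** Locate the transonic boundary at which ⟨ė⟩ changes sign. Section 1 reduces this problem to integrals along the orbit.
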